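\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Nr}{N_{\mathrm{reg}}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
The sine cone over a nearly K\"ahler 6-manifold is a nearly $G_2$ space with two conical points. We prove that the sine cones over the homogeneous nearly K\"ahler manifolds $\CP^3$, $\SU(3)/T^2$ and $S^3\times S^3$ are not Gromov--Hausdorff limits of smooth nearly $G_2$ manifolds. We also prove that no nearly $G_2$ conifold with a singularity modelled on the cone over $\CP^3$ is such a limit, which is Schiemanowski's conjecture for this cone. Nothing is assumed about the symmetry, the topology or the bubbles of the approximating manifolds.

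For a general link we obtain a spectral obstruction, provided the bubbles have isolated conical singularities. This proviso is automatic if the volume of the link exceeds $16/27$ of that of the round sphere.
\end{abstract}

\title[Desingularization of nearly $G_2$ conifolds]{Singular $G_2$ bubbles and Gromov--Hausdorff desingularization of nearly $G_2$ conifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A closed nearly K\"ahler 6-manifold $(L,g_L)$ gives rise to two spaces of dimension seven. The cone $C(L)$, with metric $dr^2+r^2g_L$, carries a torsion free $G_2$ structure \cite{Baer}. The sine cone $SC(L)$, which is the completion of $(0,\pi)\times L$ in the metric $d\theta^2+\sin^2\theta\,g_L$, carries a nearly $G_2$ structure \cite{BM}. Unless $L$ is the round sphere, $SC(L)$ has two singular points modelled on $C(L)$.

Apart from the sphere, the homogeneous nearly K\"ahler 6-manifolds are
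\[
\CP^3,\qquad F=\SU(3)/T^2,\qquad S^3\times S^3 .
\]
We call these three the \textit{homogeneous links}. For each of them Bryant and Salamon \cite{BS} found a complete $G_2$ manifold asymptotic to $C(L)$. One may therefore hope to obtain smooth nearly $G_2$ manifolds by inserting small copies of these into the sine cone.

Schiemanowski \cite{S} found an obstruction. If a smooth curve of nearly $G_2$ structures desingularizes a conifold, then the 4-form of the inserted asymptotically conical manifold is exact, and for a non-flat manifold of rate less than $-7/2$ this is impossible. He conjectured that a conifold is not even a Gromov--Hausdorff limit of smooth nearly $G_2$ manifolds, if all asymptotically conical $G_2$ manifolds modelled on one of its cones have rate less than $-7/2$ \cite[Conjecture 1]{S}. By \cite{KL} this hypothesis holds for $\CP^3$ and $F$. It fails for $S^3\times S^3$, where the Bryant--Salamon metric has rate $-3$ and its 4-form is exact.

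Our first theorem settles the question for all three sine cones. Nearly $G_2$ manifolds are always taken to be smooth, connected and complete, with $\Ric=6g$.

\begin{mainthm}\label{thm:sine}
The sine cones over $\CP^3$, $F$ and $S^3\times S^3$ are not Gromov--Hausdorff limits of nearly $G_2$ manifolds.
\end{mainthm}

For $S^3\times S^3$ the obstruction involves both singular points. The bubbles at the two points define classes in $H^3(L,\R)$, and we show that these must point in opposite directions. But the classes which occur lie on three rays, no two of which are opposite.

For $\CP^3$ the obstruction is local.

\begin{mainthm}\label{thm:cp3}
No non-collapsed Gromov--Hausdorff limit of nearly $G_2$ manifolds has $C(\CP^3)$ as a tangent cone. In particular, \cite[Conjecture 1]{S} holds for every nearly $G_2$ conifold with a singularity modelled on $C(\CP^3)$.
\end{mainthm}

To state the result for general links, let $\mc E(\mu)$ be the space of coclosed primitive $(1,1)$-forms on $L$ with Laplace eigenvalue $\mu$. We call $L$ \textit{rigid} if it is isolated in the moduli space of nearly K\"ahler structures. A sequence $M_i\to X$ has \textit{isolated bubbling} at $x\in X$ if all tangent cones of all blow-up limits of the $M_i$ at $x$ have smooth links.

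\begin{mainthm}\label{thm:general}
Let $X$ be a non-collapsed limit of nearly $G_2$ manifolds $M_i$, and let $L$ be a nearly K\"ahler 6-manifold other than the round sphere.
\begin{enumerate}
\item If $C(L)$ is a tangent cone at $x\in X$ and the bubbling at $x$ is isolated, then $b_3(L)>0$ or $\mc E(\mu)\neq0$ for some $\mu\in(0,12]$.
\item If $X=SC(L)$, $L$ is rigid and the bubbling at both vertices is isolated, then $b_3(L)>0$ or $\mc E(2)\oplus\mc E(6)\neq0$.
\end{enumerate}
The assumptions on the bubbling hold automatically if $\Vol(L)>\frac{16}{27}\Vol(S^6)$.
\end{mainthm}

Part (1) is the conjecture with its hypothesis replaced by the linearized one. We do not prove the conjecture in full. For $F$ we treat only the sine cone, and for general links we need the assumption on the bubbling.

If a bubble is smooth and converges to its cone at a polynomial rate, the argument of \cite{S} applies to it, because exactness passes to smooth limits. In general neither property is known. A bubble may be singular in codimension four, and since $F$ has obstructed infinitesimal deformations \cite{Foscolo}, the polynomial rate of \cite{CT} is not available for $F$.

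The proofs have two parts. First, a dimension count shows that the symmetries of the cone extend to the bubble, whatever its singularities are. This reduces bubbles with homogeneous link to an ordinary differential equation. Second, on a manifold close to a sine cone we study the Hessian of the first eigenfunction. It defines a non-zero 3-form which is an exact eigenform of $*d$, with eigenvalue close to $-3$. If this form concentrates at a vertex, the bubble there decays fast. If it does not, it converges to an eigenform on the sine cone, whose periods tie the two bubbles together.

Several ingredients come from earlier work. The use of exactness together with the Hessian of an approximate potential is due to Schiemanowski \cite{S}, following Biquard and Hein \cite{BH}. Karigiannis and Lotay \cite{KL} extended the symmetries of the cone to smooth asymptotically conical $G_2$ manifolds and deduced the uniqueness of the Bryant--Salamon metrics. The three resolutions of $C(S^3\times S^3)$ are discussed in \cite{AW}. We use three annulus arguments as in \cite{CT,Ding}. The conformal vector field of a sine cone was used by Ozuch \cite{Ozuch} to obstruct desingularizations of spherical Einstein 4-orbifolds.

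There are also positive results, with which ours should be compared. B\"ohm's Einstein metrics \cite{Boehm} do converge to sine cones. Salamon and Singhal \cite{SS} desingularize one vertex of the sine cone over $(S^3\times S^3)/\mathbb Z_4$ by a family of incomplete nearly $G_2$ structures. New compact nearly $G_2$ manifolds are constructed by other means in \cite{SS,Zhou}.

\section{$G_2$ geometry}

We refer to \cite{Bryant,KL} for the facts in this section. A $G_2$ form $\varphi$ determines a metric and a 4-form $\psi=*\varphi$. The form $-\varphi$ determines the same metric and the same 4-form. We call $\varphi$ \textit{torsion free} if $d\varphi=0=d\psi$, and \textit{nearly $G_2$} if $d\varphi=4\psi$. Laplacians are non-negative, and vector fields are identified with 1-forms.

An endomorphism $h$ of the tangent bundle acts on forms as a derivation, with $\mathrm{id}\cdot\kappa=k\kappa$ on $k$-forms. The map $h\mapsto h\cdot\varphi$ identifies the trace free symmetric tensors with $\Lambda^3_{27}$, and for these $h\cdot\psi=-*(h\cdot\varphi)$. If $\varphi$ is torsion free and $h\cdot\varphi\in\Omega^3_{27}$ is closed and coclosed, then $h$ is divergence free and lies in the kernel of the Lichnerowicz Laplacian.

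Put $\curl Y=*(\psi\wedge dY)$. In the torsion free and the nearly $G_2$ case we have $d^*\curl=0$, $\curl d=0$ and $\Delta=\curl^2+\mathrm{const}\cdot\curl+dd^*$ on 1-forms, see \cite{DS}. So if $Y$ is harmonic, then so are $\dv Y$, $\nabla\dv Y$ and $\curl Y$.

Let $\varphi$ be torsion free, and suppose that $\curl Y=0$ and $\dv Y=7c$ is constant. The skew part of $\nabla Y$ then lies in $\mf g_2$. Hence $\gamma_Y=\mc L_Y\varphi-3c\varphi$ is of type $27$, and
\begin{equation}\label{eq:gamma}
\gamma_Y=d(\iota_Y\varphi)-3c\varphi,\qquad *\gamma_Y=4c\psi-d(\iota_Y\psi).
\end{equation}
In particular $\gamma_Y$ is closed and coclosed.

The cone over a nearly $G_2$ manifold, with radial coordinate $\rho$, carries the parallel self-dual $\Spin(7)$ form $\Phi=\rho^3d\rho\wedge\varphi+\rho^4\psi$. The map $h\mapsto h\cdot\Phi$ identifies the trace free symmetric tensors with the anti-self-dual 4-forms.

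\section{Cones and their deformations}

From now on $L$ is a closed nearly K\"ahler 6-manifold other than the round sphere, with $d\omega=3\Real\Omega$ and $d\Imag\Omega=-2\omega^2$. Its Hodge star is denoted by $\star$, and $v=\Vol(L)/\Vol(S^6)$. The cone $C=C(L)$ carries the form $\varphi_C=r^2dr\wedge\omega+r^3\Real\Omega$ and has holonomy $G_2$. It has no parallel vector fields, and its Killing fields come from $L$. Let $\mf a(C)$ be the Lie algebra of vector fields preserving $\varphi_C$.

The infinitesimal deformations of $L$ form the space $\mc E(12)$, and $L$ is rigid if this space vanishes \cite{MNS,Foscolo}.

\begin{thm}[{\cite[Proposition 6.3]{KL}, \cite{MS,Foscolo,Schwahn}}]\label{thm:spectrum}
The homogeneous links are rigid and satisfy $\mc E(\mu)=0$ for $0<\mu<12$. For $\CP^3$ and $S^3\times S^3$ also $\mc E(12)=0$.
\end{thm}

A tensor $T$ on $C$ is \textit{homogeneous of rate $\nu$} if $\nabla_{r\partial_r}T=\nu T$. Let $m$ be the dimension of the span of the homogeneous harmonic functions with rate in $(1,2]$.

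\begin{lemma}\label{lem:vf}
A harmonic vector field on an annulus in $C$ is a sum of homogeneous ones, and no rate in $[-5,0]$ occurs. Fields of distinct positive rates are orthogonal on each slice $\{r\}\times L$. The span $\mc Y(C)$ of those with rate in $(0,1]$ has dimension at least $1+\dim\mf a(C)+m$.
\end{lemma}
\begin{proof}
The rates are the solutions of $\nu(\nu+5)=\lambda$, where $\lambda$ is an eigenvalue of the connection Laplacian of $TC|_L$. These eigenvalues are positive, since there is no parallel vector field. The space $\mc Y(C)$ contains $r\partial_r$, the algebra $\mf a(C)$ and the gradients of the harmonic functions counted by $m$.
\end{proof}

\begin{lemma}\label{lem:forms}
A closed and coclosed 3-form on an annulus in $C$ is a sum of homogeneous ones, and forms of distinct rates are orthogonal on each slice. No rate in $(-4,-3)$ occurs. The forms of rate $-3$ are the pullbacks of harmonic 3-forms on $L$. Those of rate $\nu>-3$ are the forms $d(r^{\nu+3}a)$, where $a$ is a coexact 2-form on $L$ with $\Delta a=(\nu+3)(\nu+4)a$.
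\end{lemma}
\begin{proof}
The form $r^2dr\wedge a+r^3b$ is closed and coclosed if and only if
\[
d^*a=0,\quad db=0,\quad r\partial_r(a,b)=(d^*b-4a,\;da-3b).
\]
The operator on the right is self-adjoint with discrete spectrum on pairs satisfying the first two equations. An eigenvector with eigenvalue $\nu$ satisfies $d^*b=(\nu+4)a$ and $da=(\nu+3)b$, and all claims follow.
\end{proof}

Let $\mc H_\nu$ be the space of closed and coclosed 3-forms on $C$ of type $27$ and rate $\nu$.

\begin{lemma}\label{lem:slow}
Let $-3<\nu\le0$ and $\mu=(\nu+3)(\nu+4)$. Every $\gamma\in\mc H_\nu$ has the form
\[
\gamma=\mc L_{\nabla w}\varphi_C+d(r^{\nu+3}a),\qquad a\in\mc E(\mu),
\]
where $w$ is a harmonic function of rate $\nu+2$, and $w=0$ if $\nu\le-1$. If $\gamma=\mc L_Y\varphi_C$ for a vector field $Y$, then $a=0$.

Moreover, every coexact 2-form on $L$ with eigenvalue $\mu\in\{2,6\}$ lies in $\mc E(\mu)$.
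\end{lemma}
\begin{proof}
Write $\gamma=h\cdot\varphi_C$ and put $W=h(r\partial_r)$. We have $\nabla(r\partial_r)=\mathrm{id}$, and the curvature tensor vanishes on $\partial_r$. The equations for $h$ therefore give $\Delta W=0$ and $\dv W=\tr h=0$. If $\nu\le-1$, then $W=0$ by lemma \ref{lem:vf}.

Otherwise let $k=\nu+2\in(1,2]$. The function $w=\langle W,r\partial_r\rangle/(k(k-1))$ is harmonic. After subtracting $\Hess w$ from $h$ we may assume that $W=r^k\xi$ for a 1-form $\xi$ on $L$. Then $d^*\xi=0$ and $\Delta\xi=k(k+3)\xi$. On coclosed 1-forms $\Delta\ge10$, with equality only for Killing fields. So $W$ is a Killing field, and $\dv(h(W))=\langle h,\nabla W\rangle=0$. The flux of $h(W)$ through a slice is $\int|W|^2/r$, which is a constant times a positive power of $r$. Hence $W=0$ in this case as well.

Now $h(\partial_r)=0$, so $\iota_{\partial_r}\gamma=r^2h\cdot\omega$ is a primitive $(1,1)$-form. With lemma \ref{lem:forms} this gives the decomposition. If in addition $2h=\mc L_Yg$, then $\dv(h(Y))=|h|^2$ and $h(Y)$ is tangent to the slices, so $h=0$.

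For the last claim, a coexact eigenform with eigenvalue $2$ or $6$ gives a harmonic 3-form of rate $-2$ or $-1$. Its components of type $1$ and $7$ correspond to a harmonic function and a harmonic vector field of that rate, and so they vanish. Thus the first part applies, with $w=0$.
\end{proof}

\section{Gromov--Hausdorff desingularizations and bubbles}

Let $V(q,r)$ be the volume of $B(q,r)$ divided by that of the Euclidean ball of radius $r$. It is non-increasing in $r$ when $\Ric\ge0$. We use the following results about a non-collapsed limit $N$ of Einstein 7-manifolds with bounded, non-negative Einstein constants \cite{Anderson,CC,ChN,CoN}.

\begin{thm}\label{thm:limits}
\begin{enumerate}
\item Volumes of balls converge. If $N$ is compact, eigenvalues converge and eigenfunctions converge uniformly. If $V(q,\cdot)$ is constant, then $N$ is a metric cone with vertex $q$.
\item If $V(q,r)$ is sufficiently close to $1$, then $B(q,r/2)$ is smooth, with bounded geometry at scale $r$. The regular set $\Nr$ is open and dense, and the convergence is smooth there.
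\item On bounded sets, the $r$-neighbourhood of the singular set has volume $O(r^{p})$ for every $p<4$.
\item Any two regular points are joined by a minimizing geodesic in $\Nr$.
\end{enumerate}
\end{thm}

By (3) there are cutoff functions $\chi_j\to1$, vanishing near the singular set, with $\nabla\chi_j\to0$ in $L^2$ on bounded sets. We call a tensor on $\Nr$ \textit{locally bounded} if it is bounded on bounded sets. Using the $\chi_j$, one sees that locally bounded subharmonic functions on $\Nr$ satisfy the maximum principle. In the same way, a locally bounded harmonic vector field $Y$ has $\nabla Y\in L^2$ on bounded sets.

\begin{defn}
A \textit{bubble with link $L$} is a pointed limit $(N,\varphi,q)$ of rescaled nearly $G_2$ manifolds $(M_i,t_i^{-3}\varphi_i,q_i)$, $t_i\to0$, such that every tangent cone at infinity of $N$ is $C(L)$, but $N$ is not isometric to $C(L)$. It has \textit{isolated conical singularities} if all its tangent cones have smooth links.
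\end{defn}

The form $\varphi$ is a torsion free $G_2$ form on $\Nr$. The periods of $\psi$ are limits of periods of the exact forms $\psi_i$, so
\begin{equation}\label{eq:exact}
\psi\text{ is exact on }\Nr .
\end{equation}
The singular set of $N$ is compact, and large annuli converge smoothly, after rescaling, to annuli in $C$. We replace $\varphi$ by $-\varphi$ if necessary, so that it converges to $\varphi_C$. Composing with automorphisms of $C$, we arrange that the identifications of neighbouring annuli agree up to isotopy. This defines a class $[\varphi|_L]\in H^3(L,\R)$.

\begin{prop}\label{prop:bubble}
Let $L$ be rigid. Suppose that $M_i$ are nearly $G_2$ manifolds, $r_i\to0$ and $(M_i,r_i^{-2}g_i,p_i)\to C(L)$, with $p_i$ tending to the vertex. After passing to a subsequence, there are $t_i=o(r_i)$ and points $q_i$ with $d(p_i,q_i)=o(r_i)$ such that:
\begin{enumerate}
\item $(M_i,t_i^{-3}\varphi_i,q_i)$ converges to a bubble with link $L$,
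\item $(M_i,s_i^{-2}g_i,q_i)\to C(L)$ whenever $s_i\le r_i$ and $s_i/t_i\to\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $D(q,r)$ be the pointed Gromov--Hausdorff distance from $r^{-1}B(q,r)$ to the unit ball of $C$. A metric cone which is a blow-up limit of nearly $G_2$ manifolds and is close to $C$ has a smooth nearly K\"ahler link close to $L$. By rigidity there is $\eta>0$ such that $C$ is the only such cone whose unit ball is $2\eta$-close to that of $C$. By theorem \ref{thm:limits}(1) and compactness there is $0<\epsilon<1-v$ with the following property: if $r\le\epsilon$, $D(q,r)\le2\eta$ and $V(q,\epsilon r)-V(q,r/\epsilon)\le2\epsilon$, then $D(q,r)\le\eta$.

Let $t_i>0$ be the least radius such that $V(q_i,t_i)\le v+\epsilon$ for some $q_i\in\overline B(p_i,r_i)$. The convergence to $C$ shows that $t_i$ and $d(p_i,q_i)$ are $o(r_i)$. For $t_i\le r\le r_i/\epsilon$ we have $v-o(1)\le V(q_i,r)\le v+\epsilon$. By continuity in $r$, it follows that $D(q_i,r)\le\eta$ for $t_i/\epsilon\le r\le r_i$.

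Hence every tangent cone at infinity of the limit $N$ at scale $t_i$ is $C$. In particular $V(q,r)\to v$ on $N$ as $r\to\infty$. So the limits in (2) are metric cones, and they too are equal to $C$. By the minimality of $t_i$, every point $x\in N$ satisfies $V(x,1/2)\ge v+\epsilon$. Thus $N$ is not isometric to $C$.
\end{proof}

\begin{lemma}\label{lem:density}
Let $N$ be a blow-up limit of nearly $G_2$ manifolds with $\lim_{r\to\infty}V(q,r)>16/27$. Then all tangent cones of $N$ have smooth links.
\end{lemma}
\begin{proof}
Otherwise some iterated tangent cone is a singular cone $\R^k\times C(Y)$ with $1\le k\le3$ and $Y$ smooth. Its volume ratio exceeds $16/27$, and its regular part has holonomy in $G_2$. If $k=3$, then $Y$ is a proper quotient of $S^3$, and the ratio is at most $1/2$. If $k=2$, the cross product gives a third parallel vector field, so $Y$ is the round sphere and the cone is not singular. If $k=1$, then $C(Y)$ is a singular Calabi--Yau cone of complex dimension three. Its volume ratio is $1/27$ of the normalized volume of its vertex \cite{LiXu}, and the normalized volume is at most $16$ by \cite{LiuXu}. Each case is a contradiction.
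\end{proof}

\section{Analysis on bubbles}

In this section $N$ is a bubble with link $L$, and $B_r=B(q,r)$. Fix $0<\delta<1$ so small that no homogeneous harmonic vector field on $C$ has rate in $(0,2\delta]\cup(1,1+\delta]$, and $\mc H_\nu=0$ for $\nu\in(0,\delta]$.

\begin{prop}\label{prop:fields}
There is a space $\mc Y$ of locally bounded harmonic vector fields on $\Nr$ with $\dim\mc Y=\dim\mc Y(C)$, such that every $Y\in\mc Y$ is $O(r^{1+\delta})$, has constant divergence and satisfies $\curl Y=0$.
\end{prop}
\begin{proof}
For a bounded harmonic field $Y$ on $B_{2r}\cap\Nr$ put $H(s)=s^{-7}\int_{B_s}|Y|^2$. We claim that there is $r_0$ such that for $r\ge r_0$
\begin{equation}\label{eq:three}
H(2r)\le4^{1+\delta}H(r)\quad\Longrightarrow\quad H(r)\le4^{1+\delta}H(r/2).
\end{equation}
Take counterexamples with $r\to\infty$, normalized by $H(r)=1$. By elliptic estimates on annuli and the maximum principle, they are uniformly bounded on $B_{3r/2}$. After rescaling, a subsequence converges to a harmonic field on the punctured ball of radius $2$ in $C$. The limit is bounded near the vertex and satisfies $H(1)=1$, $H(2)\le4^{1+\delta}$ and $H(1/2)\le4^{-1-\delta}$. By lemma \ref{lem:vf} it has $H(s)=\sum_{\nu>0}c_\nu s^{2\nu}$ with $c_\nu\ge0$. The equality case of the Cauchy--Schwarz inequality shows that it is homogeneous of rate $1+\delta$, which is impossible.

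Let $R=2^jr_0$, and transplant the hypersurface $\{r=4R\}$ of $C$ to $N$ and then to $M_i$. On the domain it bounds in $M_i$, solve $\Delta Y=0$ with boundary values transplanted from $\mc Y(C)$. Since $\Ric\ge0$, the solution is unique and $|Y|$ is subharmonic. The same holds for $|\curl Y|$ and $|\nabla\dv Y|$. By the Caccioppoli and mean value inequalities, all three are bounded in the interior in terms of local $L^2$ norms of $Y$, uniformly in $i$. Letting $i\to\infty$ gives a space $\mc Y_j$ of harmonic fields on $B_{3R}\cap\Nr$.

As $j\to\infty$, the rescaled solutions converge to the elements of $\mc Y(C)$ which prescribe their boundary values. So for large $j$ we have $\dim\mc Y_j=\dim\mc Y(C)$ and $H(2R)\le4^{1+\delta}H(R)$ on $\mc Y_j$. By \eqref{eq:three}, $H(2^lr_0)\le4^{(1+\delta)l}H(r_0)$ for all $l\le j$. Choose bases of the $\mc Y_j$ which are orthonormal in $L^2(B_{r_0})$, and let $\mc Y$ be the span of their limits along a subsequence.

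Let $Y\in\mc Y$. Then $\nabla\dv Y$ is harmonic, locally bounded and tends to zero at infinity, so it vanishes. The field $\curl Y$ is harmonic, locally bounded and $O(r^\delta)$. If it were non-zero, it would satisfy $H(2r)\le4^{2\delta}H(r)$ for arbitrarily large $r$. Rescaling as above would give a harmonic field on $C$ with a component of rate in $(0,2\delta]$, contrary to the choice of $\delta$.
\end{proof}

The next lemma replaces the Hodge theory used in \cite{S}. For a 3-form $\gamma$ we write $E(r)=\int_{B_r}|\gamma|^2$.

\begin{lemma}\label{lem:hole}
Let $Y$ be a locally bounded harmonic field on $\Nr$ with $\curl Y=0$ and $\dv Y=7c$. Assume either that $c=0$, or that $N$ has isolated conical singularities and $[\varphi|_L]=0$. Then $\gamma=\gamma_Y$ satisfies
\begin{equation}\label{eq:hole}
E(r)\le C_0\,(E(2r)-E(r))\qquad\text{for }r\ge r_0,
\end{equation}
where $C_0$ and $r_0$ depend only on $N$.
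\end{lemma}
\begin{proof}
By \eqref{eq:gamma} and \eqref{eq:exact} we have $*\gamma=d\Xi$ on $\Nr$, and if $c=0$ we take $\Xi=-\iota_Y\psi$. For every Lipschitz function $\chi$ with compact support in $\Nr$,
\begin{equation}\label{eq:parts}
\int\chi|\gamma|^2=\int d\chi\wedge\gamma\wedge\Xi .
\end{equation}
Let $A$ be a region which, after rescaling by $s^{-1}$, is smoothly close to a fixed annulus in a cone with smooth link. Suppose that $\gamma$ is exact on $A$, that $\chi$ is locally constant near $\partial A$, and that $|d\chi|\le C/s$ on $A$. The exact form $*\gamma$ has a primitive $\Xi'$ on $A$ with $\|\Xi'\|_{L^2(A)}\le Cs\|\gamma\|_{L^2(A)}$. Since $\Xi-\Xi'$ is closed and $\gamma$ is exact, Stokes' theorem gives
\begin{equation}\label{eq:annulus}
\Big|\int_Ad\chi\wedge\gamma\wedge\Xi\Big|=\Big|\int_Ad\chi\wedge\gamma\wedge\Xi'\Big|\le C\int_A|\gamma|^2 .
\end{equation}
We apply this to a region $A\subset B_{2r}\setminus B_r$ across which $\chi$ falls from $1$ to $0$. It remains to show that cutting off near the singular set contributes nothing to \eqref{eq:parts} in the limit.

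If $c=0$, then $\Xi$ is locally bounded and $\gamma$ is locally in $L^2$, so the cutoffs $\chi_j$ suffice.

In the other case the singular set is finite. Near a singular point $x$ all small annuli are smoothly close to conical ones, so a smoothing of $d(x,\cdot)^2/2$ has Hessian at least $g/2$. Its downward gradient flow shrinks every 3-cycle in the punctured neighbourhood to arbitrarily small volume. Hence $\varphi$, and therefore $\gamma$, is exact there. Now apply \eqref{eq:annulus} to a sequence of annuli converging to a tangent cone at $x$. The right hand sides tend to zero.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\beta>-3$. Let $\mc W$ be a finite dimensional space of closed and coclosed 3-forms of type $27$ on $\Nr$ which are locally in $L^2$, satisfy \eqref{eq:hole}, and are exact and $O(r^\beta)$ on the end. Then
\[
\dim\mc W\le\sum_{-3<\nu\le\beta}\dim\mc H_\nu .
\]
\end{lemma}
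\begin{proof}
By \eqref{eq:hole}, $E(r)\le\frac{C_0}{1+C_0}E(2r)$ for $r\ge r_0$. So when we rescale and pass to a limit on $C$, no $L^2$ mass is lost at the vertex. By lemma \ref{lem:forms}, such a limit has $E(s)=\sum_{\nu\ge-3}c_\nu s^{2\nu+7}$ with $c_\nu\ge0$.

Choose $\beta'>\beta$ such that $(\beta,\beta']$ contains no rate, and put $\Lambda=2^{7+2\beta'}$. The proof of \eqref{eq:three} shows that for large $r$ the inequality $E(2r)\le\Lambda E(r)$ implies $E(r)\le\Lambda E(r/2)$. If the latter failed for one large $r$, it would fail for all $2^lr$, which contradicts the growth bound. So it holds on $\mc W$ for all large $r$.

Choose bases of $\mc W$ orthonormal in $L^2(B_r)$, rescale, and let $r\to\infty$. We obtain $\dim\mc W$ independent forms on $C$, of type $27$ and with rates in $[-3,\beta]$. They are exact, so their components of rate $-3$ vanish.
\end{proof}

\begin{lemma}\label{lem:flow}
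Let $Y$ be a locally bounded vector field on $\Nr$ with $\mc L_Yg=2cg$ for a constant $c$. Then $c=0$, the field $Y$ is complete, and its flow extends to isometries of $N$.
\end{lemma}
\begin{proof}
By theorem \ref{thm:limits}(4) and the first variation formula, the derivative of the distance $d(x,y)$ along $(Y,Y)$ is $c\,d(x,y)$ almost everywhere. So the flow $\phi_\tau$ multiplies distances by $e^{c\tau}$ as long as it is defined. Comparing with one fixed flow line, we find $\tau_0>0$ such that no flow line escapes to infinity in time $\tau_0$.

Let $\eta$ be a non-increasing cutoff function, and put $P_\sigma(x)=\sigma^{-7}\int\eta(d(x,y)/\sigma)\,dy$. This is a weighted average of the volume ratios at $x$ at scales comparable to $\sigma$. Integrating by parts in $y$, which the cutoffs $\chi_j$ justify, gives $YP_\sigma+c\,\sigma\partial_\sigma P_\sigma=0$. Thus $P_{e^{c\tau}\sigma}(\phi_\tau x)$ is constant in $\tau$. For regular $x$ and small $\sigma$ this constant is close to its Euclidean value. By theorem \ref{thm:limits}(2) the flow line stays away from the singular set.

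Hence $Y$ is complete, and $\phi_\tau$ extends to a homothety of $N$. If $c\ne0$, such a homothety has a fixed point. Then $N$ is isometric to its tangent cone at infinity, which is excluded.
\end{proof}

\section{Symmetries and periods of bubbles}

\begin{defn}
A \textit{fast potential} on a bubble is a locally Lipschitz function $u$ with $\Delta u=-7$ on $\Nr$ and $|\Hess u-g|=O(r^{-15/4})$ on the end.
\end{defn}

\begin{lemma}\label{lem:ac}
If a bubble has a fast potential, then there are coordinates $(R,\infty)\times L$ on its end in which $\nabla^k(\varphi-\varphi_C)=O(r^{-7/2-k})$ for all $k$. In particular $[\varphi|_L]=0$.
\end{lemma}
\begin{proof}
Let $Z=\nabla u$. As $C$ has no parallel vector fields, the Poincar\'e inequality on annuli gives $|Z|=O(r)$, and every blow-down of $Z$ equals $r\partial_r$. So $r=e^{(1+o(1))\tau}$ along the flow $\phi_\tau$ of $Z$ on the end. By elliptic regularity, $\gamma_Z=\mc L_Z\varphi-3\varphi$ is $O(r^{-15/4})$, with corresponding bounds on its derivatives. Therefore $e^{-3\tau}\phi_\tau^*\varphi$ converges with error $O(e^{-7\tau/2})$. The limit is conical, so it is isomorphic to $\varphi_C$, and the flow provides the coordinates. The periods of $\varphi$ on $L$ are $O(r^{-1/2})$ and independent of $r$, so they vanish.
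\end{proof}

Let $\mf a(N)$ be the Lie algebra of all vector fields on $\Nr$ preserving $\varphi$. Killing fields satisfy a linear ordinary differential equation along curves. So a basis which is orthonormal on a large annulus converges, after rescaling, to independent elements of $\mf a(C)$. Thus
\begin{equation}\label{eq:upper}
\dim\mf a(N)\le\dim\mf a(C).
\end{equation}

\begin{prop}\label{prop:isolated}
Let $N$ be a bubble with isolated conical singularities. Then $N$ has no fast potential. Moreover, $b_3(L)>0$ or $\mc E(\mu)\ne0$ for some $\mu\in(0,12]$.
\end{prop}
\begin{proof}
Suppose $u$ is a fast potential, and let $Z=\nabla u$. Then $\gamma_Z\in L^2(N)$, and $[\varphi|_L]=0$ by lemma \ref{lem:ac}. Letting $r\to\infty$ in \eqref{eq:hole} gives $\gamma_Z=0$. So $\mc L_Zg=2g$, contrary to lemma \ref{lem:flow}.

Suppose the second claim fails. By lemmas \ref{lem:hole}, \ref{lem:count} and \ref{lem:slow}, the map $Y\mapsto\gamma_Y$ on $\mc Y$ has rank at most $m$. By lemma \ref{lem:vf} its kernel has dimension at least $1+\dim\mf a(C)$. By lemma \ref{lem:flow} the kernel lies in $\mf a(N)$, which contradicts \eqref{eq:upper}.
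\end{proof}

For homogeneous links $L=G/H$ we need no information on the singular set. Here $G$ is $\Sp(2)$, $\SU(3)$ or $\SU(2)^3$, and its Lie algebra is $\mf a(C)$.

We recall the invariant forms on $S^3\times S^3$, compare \cite{Hitchin}. The isotropy representation is $\R^3\otimes\R^2$. The invariant 2-forms are the multiples of $\omega$, and the invariant 3-forms correspond to binary cubics. Cubes of linear forms correspond to decomposable forms, and cubics with three distinct real roots to real parts of complex volume forms. There are pairwise independent linear forms with
\[
\ell_1+\ell_2+\ell_3=0,\qquad d\omega=\ell_1\ell_2\ell_3 .
\]
The closed invariant 3-forms are spanned by the $\ell_j^3$, and the multiples of the $\ell_j^3$ are the only decomposable ones among them. The classes $[\ell_j^3]$ span $H^3(L,\R)=\R^2$ and have sum zero. In particular no two of them are proportional.

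\begin{prop}\label{prop:homog}
Let $N$ be a bubble with homogeneous link $L$. If $L=F$, assume that $N$ has a fast potential. Then $L=S^3\times S^3$, and $[\varphi|_L]$ is a positive multiple of one of the classes $[\ell_j^3]$.

In particular, no bubble with homogeneous link has a fast potential.
\end{prop}
\begin{proof}
\textit{Step 1: the symmetries extend.} Let $\mc Y_0\subset\mc Y$ consist of the divergence free fields, and let $\mc W$ be its image under $Y\mapsto\mc L_Y\varphi$. Then $\dim\mc Y_0\ge\dim G+m$, and \eqref{eq:hole} holds on $\mc W$. We claim that $\dim\mc W\le m$. For $L\ne F$ this follows from lemmas \ref{lem:count} and \ref{lem:slow} and theorem \ref{thm:spectrum}.

For $L=F$ we use the coordinates of lemma \ref{lem:ac}. By the asymptotic theory on such ends \cite{LM}, there is $\sigma\in(0,1)$ such that every $Y\in\mc Y_0$ has the form $Y_1+O(r^{1-\sigma})$, with $Y_1$ homogeneous of rate $1$. So $\mc L_Y\varphi=\mc L_{Y_1}\varphi_C+O(r^{-\sigma})$. The leading term lies in $\mc H_0$. By lemma \ref{lem:slow} it equals $\mc L_{\nabla w}\varphi_C$ for a harmonic function $w$ of rate $2$. The forms with vanishing leading term span a space of dimension at most $\sum_{-3<\nu<0}\dim\mc H_\nu$, by lemma \ref{lem:count}. By lemma \ref{lem:slow} and theorem \ref{thm:spectrum}, the two contributions add up to at most $m$.

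It follows that $\mc Y_0\cap\mf a(N)$ has dimension at least $\dim G$. By \eqref{eq:upper} it equals $\mf a(N)$. The structure constants of $\mf a(N)$, in the rescaled bases used for \eqref{eq:upper}, converge to those of $\mf a(C)$. Semisimple Lie algebras are rigid, so $\mf a(N)\cong\mf a(C)$. By lemma \ref{lem:flow}, $G$ acts isometrically on $N$ and preserves $\varphi$.

\textit{Step 2: the orbits.} On $C$ the function $|\Rm|$ is a positive multiple of $r^{-2}$. So far out on $N$ its level sets are invariant hypersurfaces close to $L$. The action on them is $C^1$-close to the standard one, and hence conjugate to it by a map isotopic to the identity \cite{GK}. The action on the connected manifold $\Nr$ thus has cohomogeneity one. As $N$ has one end, the principal orbits form a dense set $(0,\infty)\times L$ with metric $dt^2+g_t$, whose complement is a single orbit $O$. On this set
\[
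\varphi=dt\wedge\omega_t+\rho_t,\qquad d\rho_t=0,\qquad\partial_t\rho_t=d\omega_t ,
\]
and $\psi$ restricts to $\omega_t^2/2$ on each orbit.

We claim that $\Vol(g_t)\to0$ as $t\to0$. Since $\Ric=0$, the function $\Vol(g_t)^{1/6}$ is concave, and it is unbounded. If its limit at $0$ were positive, then $O$ would be a regular orbit of dimension six, by theorem \ref{thm:limits}(3). The reflection in this exceptional orbit would force the derivative at $0$ to vanish, which is impossible for an unbounded, positive, concave function.

It follows that the $g_t$ are not all multiples of $g_L$. Otherwise $\Ric=0$ would give $g_t=t^2g_L$, and $N$ would be $C$.

\textit{Step 3: $\CP^3$ and $F$.} The invariant 3-forms are spanned by $\Real\Omega$ and $\Imag\Omega$, so the exact invariant 4-forms are the multiples of $\omega^2$. In a unitary frame we can write $\omega=e_1+e_2+e_3$ and $\omega_t=\sum x_je_j$, where the $e_j$ are the area forms of three complex lines and $x_j\neq0$. By \eqref{eq:exact}, $x_1x_2=x_2x_3=x_3x_1$. Thus $\omega_t$ is a multiple of $\omega$, and $g_t$ is a multiple of $g_L$. This contradicts step 2.

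\textit{Step 4: $S^3\times S^3$.} Here $\omega_t$ is a multiple of $\omega$. The factor is positive, since it is positive for large $t$ and never vanishes. The Killing fields are locally bounded, so $g_t$ and $\rho_t$ stay bounded as $t\to0$. Therefore $\rho_t=\rho_0+y(t)\,d\omega$, where $y$ increases from $0$ to $\infty$.

By step 2, a subsequential limit of $g_t$ as $t\to0$ is degenerate. Its kernel has dimension $3$ or $6$. Since $\rho_t$ has constant norm with respect to $g_t$, this kernel annihilates $\rho_0$. So $\rho_0$ is closed and decomposable or zero, say $\rho_0=b\ell_1^3$. Then
\[
\rho_t=\ell_1\,(b\ell_1^2-y\ell_1\ell_2-y\ell_2^2).
\]
This cubic must have three distinct real roots, so $y^2+4by>0$ for all $y>0$. Hence $b\ge0$. If $b=0$, then every $g_t$ is a multiple of $g_L$. So $b>0$, and $[\varphi|_L]=b[\ell_1^3]$.

The last assertion now follows from lemma \ref{lem:ac}.
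\end{proof}

\section{The first eigenfunction and its asymptotics}

Let $L$ be rigid, and suppose that nearly $G_2$ manifolds $M_i$ converge to $X=SC(L)$. The limit has dimension seven, so the sequence is non-collapsed \cite{CC}. We pass to subsequences without further mention.

The cone over $X$ is $\R\times C$, with coordinate $\rho\cos\theta$ on the first factor. Its holonomy is $G_2$. So, after exchanging the vertices if necessary, the limit of the $\Spin(7)$ forms is $d(\rho\cos\theta)\wedge\varphi_C+\psi_C$. Contracting with $\partial_\rho$, we see that the limit of the $\varphi_i$ is asymptotic to $\varphi_C$ at $\theta=0$ and to $-\varphi_C$ at $\theta=\pi$.

We label these vertices by $+$ and $-$, and apply proposition \ref{prop:bubble} with $r_i\to0$ sufficiently slowly. This gives points $q_i^\pm$, scales $t_i^\pm$ and bubbles $N_\pm$. If $r_0$ is small and $K$ and $i$ are large, then all annuli about $q_i^\pm$ at scales between $Kt_i^\pm$ and $r_0$ are as close as we like to annuli in $C$. We continue the identification of the cross section with $L$ along these necks. Let $\varphi_\pm$ be the limit of $\pm(t_i^\pm)^{-3}\varphi_i$ on $N_\pm$. Both forms are then asymptotic to $\varphi_C$.

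\begin{prop}\label{prop:alt}
At least one of the following holds.
\begin{enumerate}
\item[(a)] $N_+$ or $N_-$ has a fast potential.
\item[(b)] $\mc E(2)\oplus\mc E(6)\ne0$.
\item[(c)] $b_3(L)>0$, and if $[\varphi_+|_L]$ and $[\varphi_-|_L]$ are both non-zero, then one is a negative multiple of the other.
\end{enumerate}
\end{prop}

We first solve the limiting linear problem.

\begin{lemma}\label{lem:separate}
Assume $\mc E(2)=\mc E(6)=0$. Let $\alpha$ be a 3-form on $(0,\pi)\times L\subset SC(L)$ with $d\alpha=\lambda*\alpha$, $\lambda=\pm3$, and $|\alpha|=O((\sin\theta)^{-7/2})$. Then $\alpha$ is a family $b_0(\theta)$ of harmonic 3-forms on $L$, and $b_0(\pi)=-b_0(0)$.
\end{lemma}
\begin{proof}
Write $\alpha=d\theta\wedge a+b$. The equation reads
\[
db=\lambda\sin^2\theta\,{\star a},\qquad b'-da=-\lambda\,{\star b}.
\]
Split $b=b_0+b_1+b_2$ into its harmonic, exact and coexact parts. On 3-forms $\star^2=-1$, and $\star$ exchanges exact and coexact forms. So $b_0'=-\lambda\,{\star b_0}$ and $b_2'=-\lambda\,{\star b_1}$. Eliminating $a$ and $b_1$ gives
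\[
-b_2''+\frac{\Delta b_2}{\sin^2\theta}=9b_2 .
\]
The bound on $\alpha$ gives $|db|_{g_L}=O((\sin\theta)^{1/2})$. So the component of $b_2$ in each eigenspace of $\Delta$ vanishes at both ends. Write the eigenvalue as $p(p-1)$ with $p>1$. The Dirichlet eigenvalues of $-\partial_\theta^2+p(p-1)/\sin^2\theta$ are $(p+n)^2$, $n=0,1,2,\dots$. A non-zero component therefore has $p\in\{2,3\}$, that is, eigenvalue $2$ or $6$.

Coexact 3-forms and coexact 2-forms on $L$ have the same spectrum. So $b_2=0$ by lemma \ref{lem:slow}, and then $b_1=0$ and $a=0$. Finally, $b_0(\theta)=e^{-\lambda\theta\star}b_0(0)$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:alt}]
\textit{The eigenform.} The first non-zero eigenvalue of $X$ is $7$. It is simple, with eigenfunction $\cos\theta$. Let $f=f_i$ be first eigenfunctions of $M_i$ converging to $\cos\theta$, with eigenvalues $k(k+6)$, $k=k_i\to1$. Then $U=\rho^kf$ is harmonic on the cone over $M_i$. Thus
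\[
d(\iota_{\nabla U}\Phi)=\Hess U\cdot\Phi
\]
is closed and anti-self-dual. It is multiplied by $\sigma^{k+2}$ under the dilation $\rho\mapsto\sigma\rho$, so it equals $d(\rho^{k+2}\alpha)/(k+2)$, where $\alpha=\alpha_i$ is its contraction with $\partial_\rho$ at $\rho=1$. Anti-self-duality and Cartan's formula give
\begin{align}
d\alpha&=-(k+2)*\alpha,\label{eq:eigen}\\
\alpha&=(k+2)(kf\varphi_i+\iota_{\nabla f}\psi_i)+d(\iota_{\nabla f}\varphi_i).\label{eq:alpha}
\end{align}
The norm $|\alpha|$ is a constant multiple of $|\Hess U|$ at $\rho=1$. The functions $f$ and $|\nabla f|$ are uniformly bounded, so
\begin{equation}\label{eq:compare}
|\Hess f+kfg|\le C|\alpha|,\qquad|\alpha|\le C(1+|\Hess f|).
\end{equation}
For large $i$ the manifold $M_i$ is not the round sphere, so $\alpha\ne0$ by Obata's theorem.

\textit{The necks.} Let $J(r)$ be the integral of $|\alpha|^2$ over $B(q_i^\pm,2r)\setminus B(q_i^\pm,r)$. By lemma \ref{lem:forms}, a closed and coclosed form on $C$ has $J(r)=\sum c_\nu r^{2\nu+7}$ with $c_\nu\ge0$ and $|2\nu+7|\ge1$. It therefore satisfies $J(r/2)+J(2r)\ge\frac52J(r)$. At small scales \eqref{eq:eigen} is a small perturbation of the equations $d\alpha=0=d^*\alpha$. By compactness and interior elliptic estimates, we can choose $r_0$ and $K$ such that, for large $i$,
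\[
J(r/2)+J(2r)\ge(2^{1/2}+2^{-1/2})J(r),\qquad Kt_i^\pm\le r\le r_0 .
\]
Let $s=s_i^\pm$ be the least number of the form $2^{-j}r_0$ with $s\ge Kt_i^\pm$. Let $A_i$ be the $L^2$ norm of $\alpha$ outside the two balls $B(q_i^\pm,r_0)$. It is positive, as $\alpha$ is real analytic. Let $B_i^2$ be the larger of the two numbers $J(s_i^\pm)$. The discrete maximum principle gives
\begin{equation}\label{eq:neck}
J(r)\le(r/r_0)^{1/2}A_i^2+(s/r)^{1/2}B_i^2
\end{equation}
for the dyadic radii $r$ between $s$ and $r_0$.

\textit{First case: $A_i/B_i\to0$.} We work at a vertex with $J(s)=B_i^2$, and put $I(r)=(r^{-7}J(r))^{1/2}$. For each fixed $\Lambda=2^l$ and large $i$, \eqref{eq:neck} gives
\begin{equation}\label{eq:decay}
I(\Lambda s)\le2\Lambda^{-15/4}I(s).
\end{equation}
We show that $I(s)$ is bounded. As $C$ has no parallel vector fields, the Poincar\'e inequality holds for $\nabla f$ on the annuli of the neck. With \eqref{eq:compare} and elliptic estimates, it gives
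\begin{equation}\label{eq:grad}
|\nabla f|\le C\Lambda s\,(1+I(\Lambda s))
\end{equation}
on a cross section of the annulus at scale $\Lambda s$. Bochner's formula gives $\Delta|\nabla f|\le2|\nabla f|$. So by the maximum principle on small balls, \eqref{eq:grad} holds on all of $B(q_i^\pm,\Lambda s)$, with a constant independent of $\Lambda$. For $\Lambda\ge4$, elliptic estimates at scale $s$ and \eqref{eq:compare} now give
\[
I(s)\le C\Lambda(1+I(\Lambda s))\le C\Lambda+2C\Lambda^{-11/4}I(s).
\]
Choosing $\Lambda$ large, we find that $I(s)$ is bounded independently of $i$.

By \eqref{eq:grad}, the functions $\mp(t_i^\pm)^{-2}(f-f(q_i^\pm))$ converge to a locally Lipschitz function $u$ on $N_\pm$. Since $f\to\pm1$ there, $\Delta u=-7$. By \eqref{eq:compare}, \eqref{eq:decay} and elliptic estimates, $u$ is a fast potential. This is (a).

\textit{Second case: $B_i\le CA_i$.} By \eqref{eq:neck}, $|\alpha|\le CA_ir^{-7/2}$ at distance $r\ge2s$ from $q_i^\pm$. So $\alpha_i/A_i$ converges smoothly on the regular part of $X$ to a non-zero form. Assume that (b) fails. By lemma \ref{lem:separate} the limit is a family $b_0(\theta)$ of harmonic forms with
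\begin{equation}\label{eq:opposite}
b_0(\pi)=-b_0(0)\ne0 .
\end{equation}
In particular $b_3(L)>0$.

Fix $z\in H_3(L,\R)$. On the neck we represent $z$ by cycles $z_r$ at the dyadic scales $r$. The cycle $z_{r/2}$ is obtained from $z_r$ by a map close to the dilation by $1/2$. We may thus assume that $z_r$ and $z_{r/2}$ bound a chain of volume $O(r^{15/4})$. By \eqref{eq:eigen},
\[
\Big|\int_{z_r}\alpha-\int_{z_{r/2}}\alpha\Big|\le CA_ir^{1/4}.
\]
The identifications of neighbouring annuli differ by maps close to automorphisms of $C$, and these form a compact group. So at the inner end we may take $z_{4s}$ to converge, after rescaling, to a cycle representing $z$ on $N_\pm$. Summing over the scales, and letting first $i\to\infty$ and then the outer radius tend to $0$, we get
\begin{equation}\label{eq:period}
A_i^{-1}\int_{z_{4s}}\alpha\;\longrightarrow\;\int_zb_0(0)\quad\text{or}\quad\int_zb_0(\pi),
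\end{equation}
according to the vertex.

On the other hand, $f\to\pm1$ on $z_{4s}$. Also $|\nabla f|\to0$ there, by the uniform convergence to $\cos\theta$ and the gradient estimate $\sup_{B_r}|\nabla f|\le C(r^{-1}\operatorname{osc}_{B_{2r}}f+r)$. So \eqref{eq:alpha} gives
\[
\int_{z_{4s}}\alpha=(t_i^\pm)^3\Big(3\int_z\varphi_\pm+o(1)\Big).
\]
Here the sign of $f$ has cancelled the sign in the definition of $\varphi_\pm$. Let $z$ run through a basis, and suppose both classes $[\varphi_\pm|_L]$ are non-zero. Then \eqref{eq:period} shows that $[b_0(0)]$ is a positive multiple of $[\varphi_+|_L]$, and $[b_0(\pi)]$ is a positive multiple of $[\varphi_-|_L]$. With \eqref{eq:opposite} this is (c).
\end{proof}

\section{Proofs of theorems \ref{thm:sine}, \ref{thm:cp3} and \ref{thm:general}}

\begin{proof}[Proof of theorem \ref{thm:sine}]
Suppose that $SC(L)$ is a limit of nearly $G_2$ manifolds, where $L$ is a homogeneous link. By theorem \ref{thm:spectrum}, $L$ is rigid, so proposition \ref{prop:alt} applies. Alternative (a) is excluded by proposition \ref{prop:homog}, and (b) by theorem \ref{thm:spectrum}. So (c) holds, and $L=S^3\times S^3$. By proposition \ref{prop:homog}, each of the classes $[\varphi_\pm|_L]$ is a positive multiple of some $[\ell_j^3]$. Two such classes are never negative multiples of each other, which contradicts (c).
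\end{proof}

\begin{proof}[Proof of theorem \ref{thm:cp3}]
Suppose that $C(\CP^3)$ is a tangent cone of the limit of the $M_i$. A diagonal argument gives points $p_i$ and scales $r_i$ as in proposition \ref{prop:bubble}. So there is a bubble with link $\CP^3$, contrary to proposition \ref{prop:homog}. A sequence converging to a conifold of dimension seven is non-collapsed, so the statement on conifolds follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:general}]
For (1), suppose that $b_3(L)=0$ and $\mc E(\mu)=0$ for all $\mu\in(0,12]$. Then $L$ is rigid, and proposition \ref{prop:bubble} gives a bubble with link $L$. By assumption it has isolated conical singularities. This contradicts proposition \ref{prop:isolated}.

For (2), proposition \ref{prop:isolated} excludes alternative (a) of proposition \ref{prop:alt}, so (b) or (c) holds.

Finally, by volume convergence and monotonicity, every blow-up limit at a point with tangent cone $C(L)$ has volume ratio at least $v$ at infinity. If $v>16/27$, lemma \ref{lem:density} shows that the bubbling is isolated.
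\end{proof}

\end{document}
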